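\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,accents}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ang}{\measuredangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Skew}{skew}

\title{\bf Angular values of autonomous linear dynamical systems:\\
A short proof of the reduction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
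\maketitle

\begin{abstract}
We give a short and elementary proof of the main theorem of Beyn, Froyland
and H\"uls on the angular values of an invertible matrix. Under a condition
on the spectrum, this theorem states that the eight types of first angular
value coincide, reduces them to blocks with eigenvalues of equal modulus,
and compares them with the arguments of the eigenvalues. Our proof uses
compactness to select one line of maximal average rotation and then follows
only this line. It requires neither asymptotic estimates that are uniform
in the initial line nor the theory of almost periodic sequences. It also
shows that the coincidence and the reduction hold without the spectral
condition, and that the coincidence extends to subspaces of any dimension.
\end{abstract}

\section{Introduction}

In this paper we study how fast the linear system
\begin{equation}\label{system}
  u_{n+1}=Au_n,\qquad A\in\GL(\R^d),\quad n\in\N_0,
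\end{equation}
can rotate a subspace in the long run. Let $\cG(s,d)$ be the Grassmannian
of $s$-dimensional subspaces of $\R^d$ and let $\ang(V,W)$ be the largest
principal angle between two of its elements. The mean rotation of
$V\in\cG(s,d)$ during $n$ steps is
\begin{equation}\label{average}
  \alpha_n(V)=\frac1n\sum_{j=0}^{n-1}f(A^jV),
  \qquad\text{where}\quad f(V)=\ang(V,AV).
\end{equation}
Beyn, Froyland and H\"uls \cite{BFH} derive eight \emph{angular values}
from these averages. Two of them are the inner and the outer value
\[
  \bar\theta_s=\limsup_{n\to\infty}\,\sup_{V\in\cG(s,d)}\alpha_n(V),\qquad
  \hat\theta_s=\sup_{V\in\cG(s,d)}\,\limsup_{n\to\infty}\alpha_n(V).
\]
Their main result \cite[Theorem 5.7]{BFH} concerns $s=1$ and assumes that
each nonreal eigenvalue is simple and shares its modulus only with its
conjugate. It says that the eight values agree, that their common value is
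the largest of the values of the spectral blocks of $A$, and how it is
related to the arguments of the eigenvalues. Our goal is a simpler proof of
all these assertions.

The main obstacle is visible in the following example from
\cite[Section 3.1]{BFH}:
\[
  A=\diag(T_\varphi,2),\qquad
  T_\varphi=\begin{pmatrix}\cos\varphi&-\sin\varphi\\
  \sin\varphi&\cos\varphi\end{pmatrix},\quad 0<\varphi\le\frac\pi2 .
\]
The line through $(1,0,2^{-m})^\top$ turns by nearly $\varphi$ for about
$m$ steps and then comes to rest. Since $m$ is arbitrary, the functions
$\alpha_n$ do not converge uniformly. The inner value permits a new initial
line for each $n$, so it appears to require control of all such transients.

The proof in \cite{BFH} supplies this control by direct estimates. Its
Blocking Lemma 5.5 splits each orbit at the time when the faster component
takes over. Its Proposition 5.4 treats Jordan blocks by means of the roots
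of polynomials which depend on the initial vector. Its Proposition 5.2
settles dimension two in four cases, using results on uniformly almost
periodic sequences (Lemma 3.6, Proposition 3.7). A further argument then
recovers the uniform angular values. Beyn and H\"uls later developed a
reduction theory for nonautonomous systems from exponential dichotomies
\cite{BH2} and applied it to angular spectra \cite{BHspec}. We are not aware
of another proof of the full theorem.

We avoid the transients by reversing the order of the argument. Before
looking at the spectrum, we show that the inner value is attained by a
single line. It then suffices to find the leading term of $A^nv$ for one
fixed vector $v$, and all error terms may depend on $v$.

The tools for this are classical. The selection of the line is a version of
a lemma of Peres \cite{Peres}, for which Ralston \cite{Ralston} gave an
elementary proof; the attainment of maximal time averages is also a basic
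fact of ergodic optimization \cite{Jenkinson}. Describing projective orbits
through the Jordan decomposition is standard as well, see
\cite[Appendix A]{FPS}. For angular values, the passage to the dominant
spectral component already occurs in \cite{BFH,BH2}. Our contribution is to
combine these tools so that the uniform estimates become unnecessary. We
prove each of them in the form needed, and no result of \cite{BFH} enters
the proof.

Section \ref{sec:basic} contains the definitions and the selection of a
maximizing subspace. In Section \ref{sec:first} we treat a planar block and
a single orbit, and we deduce the reduction theorem, Theorem \ref{main}.
Section \ref{sec:higher}, which is not needed for that theorem, adds the
extension to $s\ge2$.

\section{Angles and their averages}\label{sec:basic}

\subsection{Definitions and a criterion for coincidence}

We write $\|\cdot\|$ for the Euclidean norm and the associated matrix norm,
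and $\sigma(A)$ for the spectrum of $A$. The Grassmannian is a compact
metric space with respect to $\dist(V,W)=\sin\ang(V,W)$, which is the norm
of the difference of the orthogonal projectors onto $V$ and $W$; see
\cite[Ch.~2.5.3, 6.4.3]{GvL}. The functions $f$ and $\alpha_n$ are
continuous and take values in $[0,\frac\pi2]$.

Let $[v]$ denote the line spanned by $v\ne0$. Since
$\|v\|\sin\ang([v],[w])$ is the distance from the point $v$ to the line
$[w]$, we have
\begin{equation}\label{sine}
  \dist([v],[w])\le\frac{\|v-w\|}{\|v\|},\qquad v,w\ne0 .
\end{equation}

For the system \eqref{system}, \cite[Definition 3.1]{BFH} takes the
following form.

\begin{definition}\label{defvalues}
With $V$ ranging over $\cG(s,d)$ and $k$ over $\N_0$, the $s$-th
\textbf{angular values} of $A$ are
\begin{align*}
 \bar\theta_s&=\limsup_{n\to\infty}\,\sup_V\alpha_n(V), &
 \underaccent{\bar}{\theta}_s&=\liminf_{n\to\infty}\,\sup_V\alpha_n(V),\\
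 \hat\theta_s&=\sup_V\,\limsup_{n\to\infty}\alpha_n(V), &
 \underaccent{\hat}{\theta}_s&=\sup_V\,\liminf_{n\to\infty}\alpha_n(V),\\
 \bar\theta_{[s]}&=\limsup_{n\to\infty}\,\sup_V\,\sup_k\alpha_n(A^kV), &
 \underaccent{\bar}{\theta}_{[s]}&=\liminf_{n\to\infty}\,\sup_V\,
   \inf_k\alpha_n(A^kV),\\
 \hat\theta_{[s]}&=\sup_V\,\lim_{n\to\infty}\,\sup_k\alpha_n(A^kV), &
 \underaccent{\hat}{\theta}_{[s]}&=\sup_V\,\lim_{n\to\infty}\,
   \inf_k\alpha_n(A^kV).
\end{align*}
If they all agree, we denote the common value by $\theta_s(A)$.
\end{definition}

The limits in the last row exist by Fekete's lemma, because
$n\sup_k\alpha_n(A^kV)$ is subadditive and $n\inf_k\alpha_n(A^kV)$ is
superadditive in $n$.

\begin{lemma}\label{criterion}
Suppose that some $W\in\cG(s,d)$ satisfies $\alpha_n(A^kW)\to\bar\theta_s$
as $n\to\infty$, uniformly in $k\in\N_0$. Then the eight $s$-th angular
values agree.
\end{lemma}

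\begin{proof}
Each average in Definition \ref{defvalues} is at most $\sup_V\alpha_n(V)$,
so each value is at most $\bar\theta_s$. The choice $V=W$ shows that each
value is at least $\liminf_n\inf_k\alpha_n(A^kW)=\bar\theta_s$.
\end{proof}

\subsection{Existence of a maximizing subspace}

The next lemma replaces all estimates of transients; cf.\
\cite{Peres,Ralston}.

\begin{lemma}[Selection]\label{select}
There exists $V\in\cG(s,d)$ with $\alpha_n(V)\ge\bar\theta_s$ for all
$n\in\N$. For this subspace, $\alpha_n(V)\to\bar\theta_s$ as $n\to\infty$.
\end{lemma}

\begin{proof}
If there is no such $V$, then the open sets $\{V:\alpha_m(V)<\gamma\}$ with
$m\in\N$ and $0<\gamma<\bar\theta_s$ cover $\cG(s,d)$. A finite subcover
provides $L\in\N$ and $0<\gamma<\bar\theta_s$ such that every $V$ satisfies
$\alpha_m(V)<\gamma$ for some $m\le L$.

Now take any $V$ and $n$. From the list $V,AV,\dots,A^{n-1}V$ we repeatedly
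remove an initial segment on which the mean of $f$ is below $\gamma$. This
is possible until fewer than $L$ entries are left. Therefore
\[
  n\alpha_n(V)\le n\gamma+L\frac\pi2\qquad\text{for all $V$ and $n$},
\]
which gives the contradiction $\bar\theta_s\le\gamma$. The second assertion
follows since $\limsup_n\alpha_n(V)\le\bar\theta_s$ by definition.
\end{proof}

\section{First angular values of a matrix}\label{sec:first}

For $\lambda\in\C\setminus\{0\}$ with $\arg\lambda\in(-\pi,\pi]$ and for an
invertible matrix $A$ with spectral radius $r(A)$ we set
\[
  \chi(\lambda)=\min(|\arg\lambda|,\pi-|\arg\lambda|),\qquad
  \Skew(A)=\frac{\|A-A^\top\|}{2r(A)} .
\]

\subsection{Complex eigenvalues in dimension two}

The upper bound below comes from the usual telescoping argument for
rotation numbers, as in \cite[Proposition 5.2]{BFH}. For the equality, a
determinant identity replaces the trigonometric computation given there.

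\begin{proposition}\label{plane}
Let $A\in\R^{2,2}$ have a nonreal eigenvalue $\lambda$. Then
$\bar\theta_1(A)\le\chi(\lambda)$, with equality if $\Skew(A)\le1$.
\end{proposition}

\begin{proof}
Multiplying $A$ by a nonzero real number changes none of $\alpha_n$,
$\chi(\lambda)$, $\Skew(A)$. So we may assume $A=PT_\varphi P^{-1}$ with
$P\in\GL(\R^2)$ and $\varphi=\chi(\lambda)\in(0,\frac\pi2]$. The ellipse
$u(t)=P(\cos t,\sin t)^\top$ meets every line through the origin, and
$Au(t)=u(t+\varphi)$.

Let $\psi(t)$ be a continuous polar angle of $u(t)$, counted in the
direction of motion. It is strictly increasing, and
$\psi(t+\pi)=\psi(t)+\pi$ because $u$ first returns to the line $[u(t)]$ at
time $t+\pi$. In particular, $|\psi(t)-t|\le C$ for some constant $C$. The
vectors $u(t)$ and $Au(t)$ enclose the angle
$\delta(t)=\psi(t+\varphi)-\psi(t)\in(0,\pi)$, so
$f([u(t)])=\min(\delta(t),\pi-\delta(t))$. Hence
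\begin{equation}\label{telescope}
  \alpha_n([u(t)])\le\frac1n\sum_{j=0}^{n-1}\delta(t+j\varphi)
  =\frac{\psi(t+n\varphi)-\psi(t)}{n}.
\end{equation}
The right-hand side is within $2C/n$ of $\varphi$, which proves
$\bar\theta_1(A)\le\varphi$.

Now let $\Skew(A)\le1$ and write
$A=H+\left(\begin{smallmatrix}0&-c\\c&0\end{smallmatrix}\right)$ with $H$
symmetric. Then $|c|=\Skew(A)$ and
\[
  \det H=\det A-c^2=1-c^2\ge0,\qquad
  \operatorname{tr}H=2\cos\varphi\ge0 .
\]
Thus $x^\top Ax=x^\top Hx\ge0$ for all $x\in\R^2$, which means
$\delta(t)\le\frac\pi2$ for all $t$. So \eqref{telescope} is an equality,
and $\bar\theta_1(A)=\varphi$.
\end{proof}

\subsection{Matrices of arbitrary dimension}

Let $A\in\GL(\R^d)$ and let $r_1,\dots,r_\ell$ be the distinct moduli of its
eigenvalues. Then $\R^d=X_1\oplus\dots\oplus X_\ell$, where $X_i$ is the real
invariant subspace belonging to the eigenvalues of modulus $r_i$. We use
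the Jordan decomposition in the form
\[
  A=S(I+N),\qquad SN=NS,\qquad N^d=0,
\]
where $S$ acts as multiplication by $\lambda$ on the generalized eigenspace
of each $\lambda\in\sigma(A)$. The matrices $S$ and $N$ are real and leave
each $X_i$ invariant. On $X_i$ the map $r_i^{-1}S$ is diagonalizable over
$\C$ with eigenvalues of modulus one, so its positive and negative powers
are bounded. Hence there is a constant $K$ with
\begin{equation}\label{powers}
  K^{-1}r_i^n\|x\|\le\|S^nx\|\le Kr_i^n\|x\|,\qquad
  x\in X_i,\quad n\in\N_0,\quad i=1,\dots,\ell .
\end{equation}
On the invariant subspace $E_i=X_i\cap\ker N$ we have $A=S$. We first show
that each orbit of lines approaches an orbit in one of these subspaces.

\begin{lemma}[Leading term]\label{leading}
For every $V\in\cG(1,d)$ there exist an index $i$ and a line
$W\subseteq E_i$ such that $\dist(A^nV,A^nW)\to0$ as $n\to\infty$.
\end{lemma}

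\begin{proof}
Let $V=[v]$ and $v=v_1+\dots+v_\ell$ with $v_j\in X_j$. Among the indices
with $v_i\ne0$ choose the one with the largest $r_i$, and let $m\ge0$ be
maximal with $w:=N^mv_i\ne0$. Then $w\in E_i$. Consider the expansion
\[
  A^nv=\sum_{j=1}^{\ell}\sum_{\nu=0}^{d-1}\binom n\nu S^nN^\nu v_j .
\]
The term with $(j,\nu)=(i,m)$ is $\binom nm A^nw$. Every other nonzero term
has either $r_j<r_i$, or $j=i$ and $\nu<m$, and is therefore $o(n^mr_i^n)$
by \eqref{powers}. Thus
\[
  \binom nm^{-1}A^nv=A^nw+o(r_i^n),\qquad\text{while}\quad
  \|A^nw\|\ge K^{-1}r_i^n\|w\| .
\]
By \eqref{sine} the assertion holds for $W=[w]$.
\end{proof}

The uniformity required in Lemma \ref{criterion} now follows from the
familiar equicontinuity argument of Arzel\`a and Ascoli.

\begin{lemma}[Uniformity in the starting time]\label{uniform}
Let $V,W$ be as in Lemma \ref{leading} and suppose $\alpha_n(V)\to\beta$.
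Then $\alpha_n(A^kV)$ and $\alpha_n(A^kW)$ converge to $\beta$ uniformly in
$k\in\N_0$. This remains true if $f$ in \eqref{average} is replaced by any
continuous function $\cG(1,d)\to\R$.
\end{lemma}

\begin{proof}
Since $f$ is uniformly continuous, the numbers
$\eps_j=\sup_{m\ge j}|f(A^mV)-f(A^mW)|$ tend to zero. Therefore
\[
  \sup_{k}|\alpha_n(A^kV)-\alpha_n(A^kW)|
  \le\frac1n\sum_{j=0}^{n-1}\eps_j\longrightarrow0 .
\]
So $\alpha_n(W)\to\beta$, and it suffices to prove the assertion for $W$.

Let $w_k\in E_i$ be a unit vector spanning $A^kW$. For each fixed $k$ we
have $\alpha_n([w_k])\to\beta$, because
$|\alpha_n(A^kW)-\alpha_n(W)|\le\frac{2k}{n}\max|f|$. By \eqref{sine} and
\eqref{powers},
\[
  \dist(A^j[w_k],A^j[w_m])\le\frac{\|S^j(w_k-w_m)\|}{\|S^jw_k\|}
  \le K^2\|w_k-w_m\|\qquad\text{for all }j,k,m\in\N_0 .
\]
Given $\eps>0$, we thus find $\delta>0$ such that $\|w_k-w_m\|<\delta$
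implies $|\alpha_n([w_k])-\alpha_n([w_m])|<\eps$ for all $n$. As the set
$\{w_k:k\in\N_0\}\subset\R^d$ is bounded, there is a finite set
$F\subset\N_0$ such that each $w_k$ is at distance less than $\delta$ from
some $w_m$ with $m\in F$. For large $n$ we have
$|\alpha_n([w_m])-\beta|<\eps$ for all $m\in F$, and hence
$|\alpha_n([w_k])-\beta|<2\eps$ for all $k$.
\end{proof}

We can now prove the reduction theorem.

\begin{theorem}\label{main}
Let $A\in\GL(\R^d)$. For $i=1,\dots,\ell$ let the columns of
$Q_i\in\R^{d,d_i}$ be an orthonormal basis of $X_i$, and define
$A_i\in\R^{d_i,d_i}$ by $AQ_i=Q_iA_i$.
\begin{enumerate}
\item[(a)] The eight first angular values of $A$ agree.
\item[(b)] Their common value satisfies
  $\theta_1(A)=\max_{i=1,\dots,\ell}\theta_1(A_i)$.
\item[(c)] If $\sigma(A)$ contains a real pair $\lambda,-\lambda$, then
  $\theta_1(A)=\frac\pi2$.
\item[(d)] Suppose that there is no such pair and that
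  \begin{equation}\label{spectral}
  \begin{gathered}
    \text{every $\lambda\in\sigma(A)\setminus\R$ is simple, and}\\
    |\eta|\ne|\lambda|\quad\text{for all }
    \eta\in\sigma(A)\setminus\{\lambda,\bar\lambda\}.
  \end{gathered}
  \end{equation}
  Then
  \begin{equation}\label{bound}
    \theta_1(A)\le\max_{\lambda\in\sigma(A)}\chi(\lambda).
  \end{equation}
  This is an equality if the maximum is zero, or if it is attained at a
  nonreal eigenvalue of a block $A_{i_0}$ with $\Skew(A_{i_0})\le1$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains all assertions of \cite[Theorem 5.7]{BFH}, where
\eqref{spectral} is assumed throughout. The real eigenvalues ``of opposite
sign'' in that statement are a pair $\lambda,-\lambda$, as its proof
specifies. In part (d), condition \eqref{spectral} cannot be dropped. For
$0<\varphi<\frac\pi2$ the orthogonal matrix $A=\diag(T_\varphi,-1)$ and the
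vector $v=(1,0,\sqrt{\cos\varphi})^\top$ satisfy $A^jv\perp A^{j+1}v$ for
all $j$. So $\theta_1(A)=\frac\pi2$, whereas the maximum in \eqref{bound}
is $\varphi$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take $V\in\cG(1,d)$ from Lemma \ref{select} and the corresponding line
$W$ from Lemma \ref{leading}. By Lemma \ref{uniform},
\begin{equation}\label{optimal}
  \alpha_n(A^kW)\longrightarrow\bar\theta_1(A)
  \qquad\text{uniformly in }k\in\N_0 .
\end{equation}
Now Lemma \ref{criterion} gives (a).

(b) Part (a) applies to each $A_i$ as well. Since $Q_i$ preserves angles
and $A^jQ_i=Q_iA_i^j$, we have
\[
  \theta_1(A_i)=\limsup_{n\to\infty}\,\sup_{0\ne x\in X_i}\alpha_n([x])
  \le\theta_1(A).
\]
By \eqref{optimal}, equality holds for the index $i$ with $W\subseteq X_i$.

(c) Let $x,y$ be real unit eigenvectors for $\lambda,-\lambda$. The lines
$[x+y]$ and $[x-y]$ are orthogonal, and $A$ interchanges them. Hence
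$\alpha_n([x+y])=\frac\pi2$ for all $n$, which is the largest possible value.

(d) By the assumptions, each $A_i$ either is a $2\times2$ matrix with
nonreal eigenvalues or has only one eigenvalue $\lambda$, which is real.
Proposition \ref{plane} covers the first case. In the second case we apply
\eqref{optimal} to $A_i$ in place of $A$. Then $S=\lambda I$, so the line
$W\subseteq\ker N$ is fixed by $A_i$ and $\theta_1(A_i)=0$. Thus
\eqref{bound} follows from (b). If the maximum is zero, equality holds
because $\theta_1(A)\ge0$. If it is attained at a nonreal
$\lambda\in\sigma(A_{i_0})$ with $\Skew(A_{i_0})\le1$, then (b) and
Proposition \ref{plane} give
$\theta_1(A)\ge\theta_1(A_{i_0})=\chi(\lambda)$.
\end{proof}

\section{Subspaces of higher dimension}\label{sec:higher}

Lemma \ref{uniform} holds for every continuous function, so we can pass
from lines to subspaces by exterior powers.

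\begin{corollary}\label{alls}
For every $A\in\GL(\R^d)$ and $s\in\{1,\dots,d\}$ the eight $s$-th angular
values agree. The function $A\mapsto\theta_s(A)$ is upper semicontinuous on
$\GL(\R^d)$.
\end{corollary}

\begin{proof}
Let $D=\binom ds$ and $B=\bigwedge^sA\in\GL(\R^D)$. The Pl\"ucker map
\[
  p:\cG(s,d)\to\cG(1,D),\qquad
  \operatorname{span}(v_1,\dots,v_s)\mapsto[v_1\wedge\dots\wedge v_s],
\]
is a homeomorphism onto a closed subset and satisfies $p(AV)=Bp(V)$. By
Tietze's extension theorem there is a continuous $g:\cG(1,D)\to\R$ with
$g\circ p=f$. For the subspace $V$ from Lemma \ref{select} we have
\[
  \alpha_n(A^kV)=\frac1n\sum_{j=0}^{n-1}g\big(B^{j+k}p(V)\big),
\]
and for $k=0$ this converges to $\bar\theta_s$. Lemma \ref{uniform}, applied
to $B$, $g$ and $p(V)$, shows convergence to $\bar\theta_s$ uniformly in
$k$. So the eight values agree by Lemma \ref{criterion}.

Lemma \ref{select} and the definition of $\bar\theta_s$ also give
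$\bar\theta_s=\inf_n\max_V\alpha_n(V)$, a formula which appears in
\cite[Corollary 4.5]{BFH}. For each $n$ the maximum depends continuously on
$A$, and an infimum of continuous functions is upper semicontinuous.
\end{proof}

Upper semicontinuity was raised as a question in \cite[Outlook]{BFH} and
was proved for parametric model examples in \cite{BHsmooth}. Corollary
\ref{alls} gives it for all invertible autonomous systems in discrete time.

\section*{Outlook}

\subsection*{Rates of convergence}
Theorem \ref{main} makes no assertion about the speed at which
$\max_V\alpha_n(V)$ approaches $\theta_1(A)$, and the compactness argument
of Lemma \ref{select} provides none. For this question, explicit estimates
such as those in the supplement of \cite{BFH} remain useful.

\subsection*{Nonautonomous systems}
Lemma \ref{select} relies on iterating one continuous map of a compact
space. It fails for general sequences of matrices, for which inner and
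outer values may differ \cite[Section 3.2]{BFH}. The present argument
therefore does not replace the nonautonomous reduction theory of \cite{BH2}.

\begin{thebibliography}{9}

\bibitem{BFH}
W.-J. Beyn, G. Froyland, and T. H\"uls.
Angular values of nonautonomous and random linear dynamical systems:
Part I -- Fundamentals. arXiv:2012.11305.

\bibitem{BH2}
W.-J. Beyn and T. H\"uls.
Angular values of nonautonomous linear dynamical systems:
Part II -- Reduction theory and algorithm. arXiv:2012.11340.

\bibitem{BHsmooth}
W.-J. Beyn and T. H\"uls.
Smoothness properties of principal angles between subspaces with
applications to angular values of dynamical systems. arXiv:2303.07918.

\bibitem{BHspec}
W.-J. Beyn and T. H\"uls.
Angular spectra of linear dynamical systems in discrete time.
arXiv:2404.02694.

\bibitem{FPS}
T. Ferraiol, M. Patr\~ao, and L. Seco.
Jordan decomposition and dynamics on flag manifolds. arXiv:0807.3278.

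\bibitem{GvL}
G. H. Golub and C. F. Van Loan.
\emph{Matrix Computations}, 4th edition.
Johns Hopkins University Press, Baltimore, 2013.

\bibitem{Jenkinson}
O. Jenkinson.
Ergodic optimization in dynamical systems. arXiv:1712.02307.

\bibitem{Peres}
Y. Peres.
A combinatorial application of the maximal ergodic theorem.
\emph{Bull. London Math. Soc.}, 20:248--252, 1988.

\bibitem{Ralston}
D. Ralston.
Heaviness -- an extension of a lemma of Y. Peres. arXiv:0906.4001.

\end{thebibliography}

\end{document}
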